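\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fp}{\mathrm{FP}}
\newcommand{\sharpp}{\mathrm{\#P}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1}\quad}

\title{Predicting Winners under Uncertain Turnout:\\ A Classification of Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of computing a candidate's chances of victory when the preferences are known but the turnout is not, and of the counting variants of control by adding or deleting voters. For unrestricted preferences we classify all pure scoring rules: the problems are in $\fp$ for Plurality, Veto, and the trivial rule, and $\sharpp$-hard for every other rule. For single-peaked preferences we identify a parameter of the scoring vector, its width, that governs the complexity. Bounded width gives polynomial-time algorithms. Polynomially large width gives $\sharpp$-hardness, provided that the scores are polynomially bounded. In particular, counting voter control under Approval is $\sharpp$-complete, under Turing reductions, in single-peaked elections. These results answer questions left open by Wojtas, Magiera, Mi\k{a}sko, and Faliszewski and by Imber and Kimelfeld.
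\end{abstract}

\section{Introduction}

The outcome of an election depends both on what the voters think and on which of them come to vote. Suppose that we know the preferences of all $n$ eligible voters, and let $W_j$ be the number of $j$-voter groups that would elect a given candidate $p$. If a uniformly random group of $j$ voters turns up, then $p$ wins with probability $W_j/\binom nj$. If each voter turns up independently with probability $\pi$, then $p$ wins with probability
\[
  \sum_{j=0}^n W_j\,\pi^j(1-\pi)^{n-j}.
\]

Wojtas, Magiera, Mi\k{a}sko, and Faliszewski~\cite{wmmf} observed that computing $W_j$ is a counting variant of election control. They determined its complexity for Plurality, $k$-Approval, Approval, Condorcet, and Maximin. Imber and Kimelfeld~\cite{ik} allowed each voter to have his or her own probability of voting, and also treated Veto, $k$-Veto, Borda, and a family of three-valued rules.

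Two gaps remained. First, scoring rules were handled one family at a time. Imber and Kimelfeld leave open the rule $(2,1,\ldots,1,0)$ and all scoring rules outside their list. Second, for single-peaked preferences Wojtas et al.\ found efficient algorithms in every case that they resolved, but they could not resolve voter control under Approval. These four problems are the only open entries in their table of results. Their algorithm for $k$-Approval also needs $k$ to be a constant.

We close the first gap with a dichotomy: Plurality and Veto are the only nontrivial pure scoring rules for which the problems are easy (Theorem~\ref{thm:unrestricted}). As to the second gap, the four Approval problems are $\sharpp$-hard, although their decision variants are easy. We derive this from a classification of scoring rules on the single-peaked domain (Theorem~\ref{thm:sp}). The boundary there is less obvious. With $m$ candidates, $\lceil m/10\rceil$-Approval is easy, whereas $\lceil\sqrt m\rceil$-Approval and Borda are hard. All our hardness results hold even if no voter is certain to vote and all voters have the same probability of voting, given as part of the input.

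The single-peaked classification has two limits. Its upper and lower bounds match only up to a polynomial in the exponent. Its lower bound also assumes that the ratios between score differences are polynomially bounded. We show that this assumption cannot simply be dropped.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:problems} defines the problems and develops tools that apply to many rules at once. Section~\ref{sec:results} states and proves the classifications. We compare them with earlier work in Section~\ref{sec:related} and list open problems in Section~\ref{sec:conclusions}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Elections.}\quad
An election consists of a candidate set $C=\{1,\ldots,m\}$ and a collection $V$ of $n$ votes, each of which ranks $C$. The input lists the voters one by one, and voters with equal votes are distinguishable when we count. We add and subtract collections as multisets and write $V(u)$ for the number of copies of vote $u$ in $V$. The expression $[\varphi]$ is $1$ if statement $\varphi$ holds and $0$ otherwise.

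Let $I_j(v)$ be the set of the top $j$ candidates of vote $v$. In the \emph{single-peaked case}~\cite{black}, the societal axis is $1,\ldots,m$ and every $I_j(v)$ is an interval. The top candidate of a vote is its \emph{peak}. If we specify only the beginning of a single-peaked vote, then it continues with the remaining candidates on the left and then with those on the right, each time moving outward.

\topic{Voting Systems.}
A \emph{scoring vector} is a rational vector $\alpha=(\alpha_1\ge\cdots\ge\alpha_m)$. Vote $v$ gives $s_v(c)=\alpha_j$ points to the candidate $c$ in its $j$-th position, and $s_V(c)$ is the total score of $c$ in $V$. Unless we say otherwise, a candidate \emph{wins} if it is the only one with the highest score. A \emph{scoring rule} is a sequence of vectors $\alpha^m$, one for each $m$, computable in time polynomial in $m$. It is \emph{pure}~\cite{bd} if each $\alpha^m$ arises from $\alpha^{m+1}$ by deleting one entry.

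Under $k$-Approval the vector has $k$ ones followed by zeros, and $k$-Veto is $(m-k)$-Approval. Plurality and Veto are the cases $k=1$. Borda uses $\alpha_j=m-j$ and Dowdall uses $\alpha_j=1/j$. Under Approval, each voter gives one point to each member of a set of his or her choice; in the single-peaked case this set must be an interval~\cite{shield}.

Put $d_j=\alpha_j-\alpha_{j+1}$, and call $j$ a \emph{break} if $d_j>0$. Then
\begin{equation}\label{eq:score}
  s_v(c)=\alpha_m+\sum_{j} d_j\,[c\in I_j(v)].
\end{equation}
A vector is \emph{simple} if all its entries except possibly the first are equal, or all except possibly the last are equal. The simple vectors describe Plurality, Veto, and the trivial rule.

\begin{definition}
Let $\alpha$ be a nonconstant scoring vector and let $a$ be its first break. The \emph{width} and the \emph{spread} of $\alpha$ are
\[
  w(\alpha)=\max\Bigl\{\min\bigl(a,\lceil m/a\rceil\bigr),\ \max_{b}\,\min(b-a,\ m-a-b)\Bigr\},
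  \qquad
  M(\alpha)=\frac{\alpha_1-\alpha_m}{\min_b d_b},
\]
where $b$ ranges over the breaks. A constant vector has width and spread $1$.
\end{definition}

For example, $k$-Approval has width $\min(k,\lceil m/k\rceil)$, and Borda and Dowdall have width about $m/2$. All three have spread at most $m^2$. Every rule with polynomially bounded integer scores has polynomially bounded spread.

\topic{Graphs.}
An orientation of a graph $G$ is \emph{Eulerian} if each vertex has equal indegree and outdegree. We write $\EO(G)$ for the number of such orientations. If all degrees are even and $G$ has $k$ edges, then $\EO(G)\prod_v(\deg(v)/2)!$ is the permanent of a $k\times k$ zero-one matrix (cf.~\cite{mw}). This matrix has a row for each edge, $\deg(v)/2$ columns for each vertex $v$, and ones that mark incidence.

Given a simple planar graph, one can find in polynomial time a drawing in which the vertices are disjoint horizontal segments and the edges are vertical segments that meet only the segments of their own ends~\cite{rt,tt}. After slightly lengthening and perturbing the segments, we can order the vertices from top to bottom and the edges from left to right. These orders have the following property.
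\begin{itemize}
\item[$(*)$] An edge with one end before $v$ and the other end after $v$ does not lie between two edges incident with $v$.
\end{itemize}

\topic{Computational Complexity.}
Hardness and completeness for $\sharpp$ always refer to polynomial-time Turing reductions, and $N$ denotes the input length. Guo and Williams~\cite{gw} proved that computing $\EO(G)$ is $\sharpp$-hard for planar $4$-regular graphs. Subdividing each edge twice shows that it is $\sharpp$-hard for simple planar graphs with all degrees in $\{2,4\}$. We call the latter problem \#EO. We also use the $\sharpp$-hardness of the permanent of zero-one matrices~\cite{valiant}.

\section{Counting Variants of Control Problems}\label{sec:problems}

We study the four voter control problems of~\cite{wmmf} and the probabilistic problem of~\cite{ik}.

\begin{definition}
Fix a voting rule. In each of the following \emph{voter problems}, the input includes an election $(C,V)$ and a candidate $p$.
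\begin{enumerate}
\item In \#CCAV we also get a collection of unregistered voters and a bound $k$. We count the groups of at most $k$ unregistered voters whose addition to $V$ yields an election that $p$ wins.
\item In \#CCDV we also get a bound $k$. We count the groups of at most $k$ voters whose deletion from $V$ yields an election that $p$ wins.
\item In \#DCAV and \#DCDV we instead count the groups for which $p$ does not win.
\item In \textsc{WinProb} each voter $v$ votes independently with a given rational probability $\pi_v$. We compute the probability that $p$ wins.
\end{enumerate}
\end{definition}

The four control problems belong to $\sharpp$, so for them hardness means completeness. Let $W_j(V)$ be the number of $j$-voter subcollections of $V$ in which $p$ wins. For rational weights $\pi_v,\pi'_v$, let
\begin{equation}\label{eq:gen}
  Q(\xi)=\sum_{S\subseteq V:\ p\text{ wins in }S}\xi^{|S|}\prod_{v\in S}\pi_v\prod_{v\notin S}\pi'_v .
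\end{equation}
By the next lemma, it suffices to prove hardness for $W_j$ and to give algorithms for $Q$.

\begin{lemma}\label{lem:equiv}
Each voter problem reduces to computing $Q$, and computing $W_j(V)$ reduces to each voter problem. These reductions introduce no new votes.
\end{lemma}
\begin{proof}
As noted in~\cite{wmmf}, the answers to a constructive problem and to its destructive variant add up to a known sum of binomial coefficients. For \#CCAV and \#CCDV, give weights $(\pi_v,\pi'_v)=(1,0)$ to the voters who must be present and $(1,1)$ to the others, and add up the appropriate coefficients of $Q$. For \textsc{WinProb}, take $\pi'_v=1-\pi_v$ and return $Q(1)$.

Conversely, \#CCAV with all voters unregistered returns $\sum_{j\le k}W_j$, and \#CCDV returns $\sum_{j\ge n-k}W_j$. With a common probability $\pi$, \textsc{WinProb} returns $(1-\pi)^n\sum_jW_j\,(\pi/(1-\pi))^j$, so $n+1$ values of $\pi$ determine all the $W_j$.
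\end{proof}

All our algorithms come from one dynamic program, in the spirit of those for integer programs of bounded branch-width~\cite{cg}. Number the voters $1,\ldots,n$ and let $A_{c,v}=s_v(p)-s_v(c)$ for $c\ne p$. Then $p$ wins in the subcollection with characteristic vector $x$ exactly if all entries of $Ax$ are positive.

\begin{lemma}\label{lem:dp}
Let $A$ be a matrix with $n$ columns, whose entries are differences of members of a given set of $\sigma$ rationals. Suppose that each row $c$ is given a time $\tau(c)\in\{0,\ldots,n\}$ and that, for each $i$:
\begin{enumerate}
\item the rows with $\tau(c)\ge i$ have at most $K$ distinct restrictions to columns $1,\ldots,i$, and
\item the rows with $\tau(c)\le i$ have at most $K$ distinct restrictions to columns $i+1,\ldots,n$.
\end{enumerate}
Then the sum in~\eqref{eq:gen}, taken over the $x\in\{0,1\}^n$ with $Ax>0$, can be computed in time $N^{O(\sigma K)}$. The same holds for $Ax\ge0$.
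\end{lemma}
\begin{proof}
Every sum of entries from one row lies in a known set $\Sigma$ of size at most $(2n+1)^\sigma$. We build a graph with layers $0,\ldots,n$. A node of layer $i$ is a pair $(f,g)$ of functions with values in $\Sigma$. The function $f$ is defined on the rows with $\tau(c)\ge i$ and agrees on rows that coincide on the first $i$ columns. The function $g$ is defined on the rows with $\tau(c)\le i$ and agrees on rows that coincide on the other columns. We require $f(c)+g(c)>0$ (respectively, $\ge 0$) whenever $\tau(c)=i$. We also require $f=0$ in layer $0$ and $g=0$ in layer $n$. Each layer has at most $|\Sigma|^{2K}$ nodes.

An arc labeled $x_i\in\{0,1\}$ leads from $(f,g)$ in layer $i-1$ to $(f',g')$ in layer $i$ if
\[
 f'(c)=f(c)+x_iA_{c,i}\ \text{ for }\tau(c)\ge i,\qquad
 g(c)=g'(c)+x_iA_{c,i}\ \text{ for }\tau(c)<i .
\]
Consider a path through all the layers. By forward and backward induction, its node in layer $i$ has $f(c)=\sum_{j\le i}A_{c,j}x_j$ and $g(c)=\sum_{j>i}A_{c,j}x_j$. Hence these paths correspond bijectively to the solutions $x$. Give the arcs entering layer $i$ weight $\xi\pi_i$ or $\pi'_i$, according to whether their label is $1$ or $0$, and sum the path weights layer by layer.
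\end{proof}

In the hardness proofs we want exponentially many copies of some votes. A standard device, going back to Valiant~\cite{valiant}, lets us simulate them.

\begin{lemma}\label{lem:crt}
Let $F$ be a polynomial with integer coefficients that we can evaluate efficiently at nonnegative integer points written in unary. If $\mu$ is such a point written in binary and $0\le F(\mu)<2^B$, then we can compute $F(\mu)$ in time polynomial in $B$ and the length of $\mu$.
\end{lemma}
\begin{proof}
For each of the first $B$ primes $q$, all of which are $O(B^2)$, evaluate $F$ at $\mu\bmod q$. Then apply the Chinese remainder theorem.
\end{proof}

A reduction to \#CCDV must also cope with the fact that the voters who merely set up the scores can be deleted too. Our last tool makes these deletions irrelevant. We vary the numbers of some votes without changing any score, and extract the leading coefficient of the resulting count.

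Suppose that we have distinct votes $u_{ij}$, $0\le i,j\le k$. A \emph{selection} is a multiset of $k$ of them. It is \emph{perfect} if each of $1,\ldots,k$ occurs once as a first index and once as a second index. A family $\mathcal A$ of selections is \emph{suitable} if it contains all the perfect selections, none of its members uses index $0$, and in each of its nonperfect members the $2k$ indices add up to more than $k(k+1)$.

\begin{lemma}\label{lem:diff}
Suppose that $s_{u_{ij}}+s_{u_{00}}=s_{u_{i0}}+s_{u_{0j}}$ for all $i,j$, and let $\mathcal A$ be suitable. Suppose also that for each $T\ge k$, given in unary, we can efficiently construct a collection $V_T$ such that:
\begin{enumerate}
\item $V_T$ contains at least $T$ copies of each $u_{ij}$, and
\item for each selection $Y$, candidate $p$ wins in $V_T-Y$ if and only if $Y\in\mathcal A$.
\end{enumerate}
Then we can efficiently compute permanents of $k\times k$ zero-one matrices, using an oracle for $W_j$ on collections of votes that occur in the $V_T$.
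\end{lemma}
\begin{proof}
For a $k\times k$ matrix $U$, put
\[
  H(U)=\sum_{Y\in\mathcal A}\ \prod_{i,j=1}^k\frac{U_{ij}^{Y(u_{ij})}}{Y(u_{ij})!}.
\]
First let $U$ have nonnegative integer entries, written in unary. Define the signed collection
\[
  \nu=\sum_{i,j=1}^kU_{ij}\,(u_{ij}-u_{i0}-u_{0j}+u_{00}).
\]
It gives score $0$ to every candidate. Let $T=k(1+\sum_{i,j}U_{ij})$. For $t=0,\ldots,k$, the collection $V_T+t\nu$ has nonnegative multiplicities and the same scores as $V_T$. The oracle gives the number of ways to delete exactly $k$ of its voters so that $p$ wins. This number is
\[
  f(t)=\sum_Y\prod_u\binom{V_T(u)+t\nu(u)}{Y(u)},
\]
where $Y$ ranges over the $k$-element multisets of votes occurring in $V_T$ for which $s_{V_T}-s_Y$ has its unique maximum at $p$.

The range of $Y$ does not depend on $t$. So $f$ is a polynomial of degree at most $k$, and we can interpolate it. Its coefficient of $t^k$ is $\sum_Y\prod_u\nu(u)^{Y(u)}/Y(u)!$. A term of this sum vanishes unless $Y$ is a selection, and then $Y\in\mathcal A$. Members of $\mathcal A$ avoid index $0$, so the coefficient is $H(U)$.

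The polynomial $k!\,H$ has integer coefficients, and $0\le k!\,H(U)\le(\sum U_{ij})^k$. By Lemma~\ref{lem:crt} we can also evaluate it for $U$ written in binary. Given a zero-one matrix $B$, set $U_{ij}=B_{ij}z^{i+j}$. Then $H(U)$ is a polynomial in $z$ of degree at most $2k^2$, which we interpolate. Since $\mathcal A$ is suitable, its coefficient of $z^{k(k+1)}$ is the permanent of $B$.
\end{proof}

\section{Results}\label{sec:results}

We state the two classifications first. Table~\ref{tab:results} shows what they give for particular rules.

\begin{theorem}\label{thm:unrestricted}
Consider a pure scoring rule in the unrestricted case. If all its vectors are simple, then all the voter problems are in $\fp$. Otherwise they are all $\sharpp$-hard. The same holds if tied candidates count as winners.
\end{theorem}

\begin{theorem}\label{thm:sp}
Consider a scoring rule, not necessarily pure, in the single-peaked case. Let $w(m)=w(\alpha^m)$.
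\begin{enumerate}
\item[(a)] All the voter problems can be solved in time $N^{O(w(m)^3)}$. In particular, they are in $\fp$ if the width is bounded.
\item[(b)] If the spread is polynomially bounded and $w(m)\ge m^{\varepsilon}$ for some $\varepsilon>0$ and all large $m$, then all the voter problems are $\sharpp$-hard.
\item[(c)] If the spread is polynomially bounded and $w(m)\ge(\log m)^{\omega(1)}$, then no voter problem is solvable in quasipolynomial time, unless every $\sharpp$ function is computable in time $2^{O(N^\delta)}$ for every $\delta>0$.
\end{enumerate}
\end{theorem}

The collapse in (c) would refute the Exponential Time Hypothesis. Under that hypothesis both thresholds are sharp. By (a), width $m^{o(1)}$ gives running time $2^{N^{o(1)}}$, which rules out $\sharpp$-hardness. Polylogarithmic width gives quasipolynomial time.

\begin{table}[t]
\centering\small
\begin{tabular}{l|cc}
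\hline
Rule & Unrestricted & Single-peaked\\
\hline
Plurality, Veto & $\fp$ \cite{wmmf,ik} & $\fp$ \cite{wmmf,ik}\\
$k$-Approval, fixed $k\ge2$ & $\sharpp$-hard \cite{wmmf,ik} & $\fp$ \cite{wmmf}\\
$k$-Veto, fixed $k\ge2$ & $\sharpp$-hard \cite{ik} & $\fp$\\
$(2,1,\ldots,1,0)$ & $\sharpp$-hard & $\fp$\\
$\lceil m/10\rceil$-Approval & $\sharpp$-hard & $\fp$\\
$\lceil\sqrt m\rceil$-Approval & $\sharpp$-hard & $\sharpp$-hard\\
Borda & $\sharpp$-hard \cite{ik} & $\sharpp$-hard\\
Dowdall & $\sharpp$-hard & $\sharpp$-hard\\
Approval & $\sharpp$-hard \cite{wmmf} & $\sharpp$-hard\\
\hline
\end{tabular}
\caption{The complexity of the five voter problems. A citation means that the entry was known for at least one of them: \cite{wmmf} treats the control problems and \cite{ik} treats \textsc{WinProb}.}
\label{tab:results}
\end{table}

\subsection{Scoring Rules in the Unrestricted Case}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
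The easy cases are essentially known~\cite{wmmf,ik}, and they also follow from Lemma~\ref{lem:dp}. Under a simple vector, each voter singles out one candidate and treats the others equally. Sort the voters by that candidate, and let $\tau(c)$ be the number of voters who single out one of $1,\ldots,c$. The lemma then applies with $\sigma=K=2$.

Deleting an entry from a simple vector leaves a simple vector. So if some vector of a pure rule is not simple, then none of the longer ones is. It therefore suffices to compute $k\times k$ permanents using an arbitrary nonsimple vector $\alpha$ of length $m=4k+4$.

We choose two \emph{special} positions and $2k+2$ \emph{home} positions. Let $h=m/2$.
\begin{itemize}
\item If $\alpha_2>\alpha_h$, then the special positions are $1,2$ and the homes are among $h,\ldots,m$.
\item Otherwise, if $\alpha_h>\alpha_{m-1}$, then they are $m-1,m$ and the homes are $1,\ldots,h$.
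\item Otherwise $\alpha_1>\alpha_2=\alpha_{m-1}>\alpha_m$, because $\alpha$ is not simple. The special positions are $1,m$ and the homes are among $2,\ldots,m-1$.
\end{itemize}
In each case, each special position scores either strictly more than all the homes or strictly less than all of them.

Fix a vote. Call the candidates in its special positions $x^*$ and $y^*$, call those in its homes $x_0,\ldots,x_k,y_0,\ldots,y_k$, and let $p$ be any other candidate. Obtain $u_{ij}$ by swapping $x_i$ with $x^*$ and $y_j$ with $y^*$. The swaps are disjoint, so the identity required in Lemma~\ref{lem:diff} holds.

The $m$ cyclic shifts of any vote together give all candidates the same score. Let $b$ be a break with the smallest $d_b$. Take the cyclic shifts of a vote that has $x^*$ in position $b$ and $p$ in position $b+1$, and swap these two candidates in the unshifted vote. In the resulting collection $E$, candidate $p$ leads $x^*$ by $2d_b$ and everyone else by $d_b$. Let $Y_0=\{u_{11},\ldots,u_{kk}\}$, and let $V_T$ consist of $E$, $Y_0$, and $T$ copies of every cyclic shift of every $u_{ij}$.

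If $Y$ is perfect, then $s_Y=s_{Y_0}$, so $p$ wins in $V_T-Y$. Conversely, suppose that $p$ wins in $V_T-Y$. Let $e_i$ be the number of votes with first index $i$ in $Y$ minus their number in $Y_0$. The lead of $p$ over $x_i$ is $d_b+e_i\delta_i$, where $\delta_i$ is what $x_i$ gains by its swap with $x^*$. Since $|\delta_i|\ge d_b$, we get $e_i\delta_i\ge0$. The $\delta_i$ have a common sign and $\sum_ie_i=0$, so every $e_i$ is $0$. The same argument applies to the second indices, so $Y$ is perfect.

Lemma~\ref{lem:diff} now applies, with $\mathcal A$ the family of perfect selections. If tied candidates count as winners, omit $E$, and read ``maximum'' for ``unique maximum'' in the proof of that lemma.
\end{proof}

\subsection{Scoring Rules of Small Width}

From now on, all votes are single-peaked.

\begin{proof}[Proof of Theorem~\ref{thm:sp}(a)]
Constant vectors are trivial, so let $a$ be the first break, and let $w$ be the width. An interval of length at least $a$ that contains a candidate $c<a$ also contains $c+1$. By~\eqref{eq:score}, scores are therefore nondecreasing on $[1,a]$ and, symmetrically, nonincreasing on $[m-a+1,m]$. So $p$ never wins unless $p\in[a,m-a+1]$. In that case we need only the rows of $A$ with $c\in[a-1,m-a+2]$.

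Call a break $b$ \emph{low} if $b\le a+w$ and \emph{high} otherwise. By the definition of width, high breaks satisfy $b\ge m-a-w$. A candidate $c$ is never ranked below position $\max(c,m-c+1)$, which is at most $m-a+2$ for our candidates. At most $2w+3$ breaks precede this position, so we can take $\sigma=2w+4$ in Lemma~\ref{lem:dp}.

Apart from at most $2w+4$ rows, which only add to $K$, we have $c\in[a+w+1,m-a-w]$. Such a candidate belongs to $I_b(v)$ for every high break $b$ and every vote $v$. So two such rows agree in column $v$ whenever they have the same value of
\[
  \low_v(c)=\sum_{b\text{ low}}d_b\,[c\in I_b(v)].
\]
Let $l_v=\min I_a(v)$ and $D=\sum_{b\text{ low}}d_b$. Then $\low_v(c)=D$ for $l_v\le c<l_v+a$, and $\low_v(c)=0$ unless $l_v-w\le c<l_v+a+w$.

We assign keys to the voters and candidates, sort the voters $v_1,\ldots,v_n$ by their keys, and let $\tau(c)$ be the number of voters whose key is at most $\key(c)$. Then $\tau(c)\ge i$ implies $\key(c)\ge\key(v_i)$, and $\tau(c)\le i$ implies $\key(c)<\key(v_{i+1})$. By the definition of width, one of the following two cases holds.

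\emph{Case 1: $a\le w$.} Let $\key(v)=l_v$ and $\key(c)=c$. Among the candidates with $\tau(c)\ge i$, all but $2w$ have $\low_v(c)=0$ for all $v\in\{v_1,\ldots,v_i\}$. Among those with $\tau(c)\le i$, all but $w$ have $\low_v(c)=0$ for all the later voters. So $K=O(w)$.

\emph{Case 2: $\lceil m/a\rceil\le w$.} Let $\key(v)=l_v\bmod a$ and $\key(c)=c\bmod a$. At most $w$ candidates share a key. If the cyclic distance between the keys of $c$ and $v$ exceeds $w$, then $\low_v(c)=D\,[l_v\le c<l_v+a]$.

All but $O(w^2)$ candidates with $\tau(c)\ge i$ satisfy $\key(v_i)+w<\key(c)<a-w$. For these candidates and $v\in\{v_1,\ldots,v_i\}$, we have $\low_v(c)=D\,[\lfloor c/a\rfloor=\lfloor l_v/a\rfloor]$. Similarly, all but $O(w^2)$ candidates with $\tau(c)\le i$ satisfy $w\le\key(c)<\key(v_{i+1})-w$. For these candidates and the later voters $v$, we have $\low_v(c)=D\,[\lfloor c/a\rfloor=\lfloor l_v/a\rfloor+1]$. Both expressions depend on $c$ only through $\lfloor c/a\rfloor$, which takes at most $w+1$ values. So $K=O(w^2)$.

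In both cases, Lemma~\ref{lem:dp} gives running time $N^{O(w^3)}$.
\end{proof}

\subsection{Scoring Rules of Large Width}

Parts (b) and (c) of Theorem~\ref{thm:sp} follow from a single reduction, which works for any sufficiently wide vector.

\begin{proposition}\label{prop:wide}
There is a constant $c_0$ with the following property. Let $G$ be an instance of \#EO with $k$ edges, and let $\alpha$ be a vector of spread $M$ and width at least $(k+\log_2M)^{c_0}$. Then $\EO(G)$ can be computed in time polynomial in $M$ and the encoding length of $\alpha$, using an oracle for $W_j$ on single-peaked elections scored by $\alpha$.
\end{proposition}

The width can be large for two reasons, and they need different proofs. We rescale $\alpha$ so that its smallest positive $d_b$ is $1$, which gives $\alpha_1-\alpha_m=M$. We put
\[
  \ell=k^2+2k+3,\qquad \lambda=4\ell^2\lceil\log_22M\rceil,\qquad L=\lambda+\ell+k .
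\]

\topic{Two Distant Breaks.}
Suppose first that some break $b$ satisfies $b-a\ge L$ and $m-a-b\ge L$. Let $Z=\{z_1<\cdots<z_\ell\}$ be the interval that starts at candidate $a+\lambda+1$. There are at least $b\ge a+\lambda$ candidates to its right. Cyclic shifts of a vote need not be single-peaked, so we need another way to set the scores on $Z$.

\begin{lemma}\label{lem:balance}
Let $\Delta=\lceil2\ell M\rceil$. Given $\theta\colon Z\to\mathbb Q$, we can construct a collection $V$ of single-peaked votes, with all peaks in $Z$, such that $s_V(c)-s_V(c')$ is within $\Delta$ of $\theta(c)-\theta(c')$ for all $c,c'\in Z$. The time is polynomial in the input length and $\max|\theta|$.
\end{lemma}
\begin{proof}
Put $F(K)=\alpha_1-\alpha_{K+1}$. Some $K\in\{a+\ell,a+2\ell,\ldots,a+\lambda\}$ satisfies
\begin{equation}\label{eq:flat}
  F(K+\ell)-F(K)\le F(K)/(4\ell).
\end{equation}
Otherwise $F$, which is at least $1$ at $a+\ell$, would grow by a factor of more than $1+1/(4\ell)$ in each of $\lambda/\ell$ consecutive steps, and so would exceed $M$. Fix such a $K$ and write $F=F(K)\ge 1$.

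For a function $s$ on $Z$, let $\partial s$ be the vector with entries $s(z_j)-s(z_{j+1})$, $1\le j<\ell$. For $1\le i<\ell$, consider the vote that begins
\[
  z_i,\ z_i-1,\ \ldots,\ z_i-K+1,\ z_{i+1},\ \ldots,\ z_\ell .
\]
For its scores $s$, the $j$-th entry of $\partial s$ is $-d_{i-j}$ if $j<i$, is $F$ if $j=i$, and is $d_{K+j-i}$ if $j>i$. The matrix that has these vectors as columns can thus be written as $F\cdot(I-P+E)$. Here $P$ is nonnegative and strictly upper triangular, with row sums at most $1$. By~\eqref{eq:flat}, $\|E\|\le1/(4\ell)$, where we use the maximum norm and its operator norm.

The matrix $U=(I-P)^{-1}=I+P+\cdots+P^{\ell-2}$ is nonnegative and $\|U\|\le\ell$. Let $y\in[1,2]^{\ell-1}$. The equation $(I-P+E)\mu=y$ is equivalent to $\mu=U(y-E\mu)$. Since $\|UE\|\le1/4$, it has a unique solution, and $\|\mu\|\le2\ell+\|\mu\|/4$. Hence $\|\mu\|\le4\ell$ and $\|E\mu\|\le1$. It follows that $y-E\mu\ge0$, and so $\mu\ge0$.

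Thus a nonnegative combination of our votes, with coefficients at most $4\ell$, has $\partial s=Fy$. In the same way, the mirror images of these votes about the center of $Z$ give $\partial s=-Fy'$ for any $y'\in[1,2]^{\ell-1}$. With $\gamma=1+\|\partial\theta\|$, we can write $\partial\theta=\gamma F(y-y')$ for two such vectors $y,y'$. This gives a fractional collection with $\partial s=\partial\theta$ and multiplicities at most $4\ell\gamma$. Rounding down its at most $2\ell$ multiplicities changes each difference of scores by at most $2\ell M$.
\end{proof}

\begin{lemma}\label{lem:two}
If a break $b$ satisfies $\min(b-a,m-a-b)\ge L$, then there are single-peaked votes $u_{ij}$ and collections $V_T$ as required in Lemma~\ref{lem:diff}, constructible in time polynomial in $T$, $M$, and the encoding length of $\alpha$.
\end{lemma}
\begin{proof}
Name the $k$ candidates that follow $z_1$ on the axis $y_k,\ldots,y_1$, in this order. Let $J$ be the interval of $b-k$ candidates that follows $y_1$. The vote $u_{ij}$ first ranks $J$, in an order that depends only on $i$. It continues with $y_1,\ldots,y_j$, then with the $k$ candidates to the right of $J$, and then with $y_{j+1},\ldots,y_k$. The identity of Lemma~\ref{lem:diff} therefore holds. Candidate $y_t$ is in position $b-k+t\le b$ if $j\ge t$, and in position $b+t$ otherwise. The order on $J$ is defined in one of two ways.

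\emph{Case 1: there is a break $b'$ with $k+1\le b'\le b-2k$.} Name the first $k+1$ members of $J$ as $x_k,\ldots,x_1,p$. The vote ranks $p$ and the $b'-k-1$ candidates to its right, then $x_1,\ldots,x_i$, then the next $k$ candidates on the right, then $x_{i+1},\ldots,x_k$, and then the rest of $J$. Candidate $x_t$ is in position $b'-k+t\le b'$ if $i\ge t$, and in position $b'+t$ otherwise.

\emph{Case 2: there is no such break.} Then $a\le k$, and so $\alpha_1>\alpha_{k+1}=\cdots=\alpha_{b-2k+1}$. Divide the beginning of $J$ into blocks $0,\ldots,k$ of $k$ candidates each. Let $x_t$ be the first member of block $t$, and let $p$ follow the last block. The vote ranks block $i$ from left to right, then the blocks to its left, moving outward, and then the rest of $J$. Since $k(k+1)+1\le b-2k+1$, candidate $x_i$ gets $\alpha_1$ points, while $p$ and the other $x_t$ get $\alpha_{k+1}$.

Call $x_1,\ldots,x_k,y_1,\ldots,y_k$ the \emph{rivals}. In both cases, the rivals and $p$ lie in $Z\setminus\{z_1,z_\ell\}$, all peaks lie in $Z$, and $p$ has the same score in every $u_{ij}$. Each rival $c$ has score
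\[
  s_{u_{ij}}(c)=\beta_c+\gamma_c\,\chi_c(u_{ij}),\qquad \gamma_c\ge1,
\]
where $\beta_c$ and $\gamma_c$ do not depend on $i,j$. Here $\chi_{y_t}=[j\ge t]$, while $\chi_{x_t}=[i\ge t]$ in Case 1 and $\chi_{x_t}=[i=t]$ in Case 2.

By exchanging one vote for another, we can change the score of any one rival $c$ by $\pm\gamma_c$ without affecting $p$ or the other rivals. For $y_t$ we exchange $u_{0,t-1}$ and $u_{0,t}$. For $x_t$ we exchange $u_{t-1,0}$ and $u_{t,0}$ in Case 1, and $u_{0,0}$ and $u_{t,0}$ in Case 2.

We now construct $V_T$. Let $Y_0=\{u_{11},\ldots,u_{kk}\}$ and $T'=2k(\Delta+1)$. Start with $T+T'$ copies of each $u_{ij}$. By Lemma~\ref{lem:balance}, we can add polynomially many votes so that, with $Y_0$ removed, each rival is within $\Delta$ points of $p$ and each other member of $Z\setminus\{p\}$ trails $p$ by at least $(T'+k+1)M$. Next, make at most $\Delta+1$ exchanges for each rival $c$, to bring the lead of $p$ over $c$, still with $Y_0$ removed, into the interval $(0,\gamma_c]$. The result is $V_T$. It retains at least $T$ copies of each $u_{ij}$.

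Consider $V_T-Y$ for a selection $Y$. The exchanges and the replacement of $Y_0$ by $Y$ change each score by at most $(T'+k)M$, and they leave the score of $p$ unchanged. So $p$ beats all the other members of $Z$ that are not rivals, including $z_1$ and $z_\ell$. All peaks are in $Z$, so no candidate outside $Z$ outscores the nearer end of $Z$. Finally, $p$ beats a rival $c$ exactly if
\begin{equation}\label{eq:adm}
  \sum_{u\in Y}\chi_c(u)\ \ge\ \sum_{u\in Y_0}\chi_c(u).
\end{equation}

Let $\mathcal A$ consist of the selections that satisfy~\eqref{eq:adm} for all the rivals. It contains the perfect selections. For $c=y_t$, inequality~\eqref{eq:adm} says that at least $k-t+1$ votes of $Y$ have $j\ge t$. Taking $t=1$ excludes $j=0$. Summing over $t$ shows that the second indices add up to at least $k(k+1)/2$, with equality only if they are $1,\ldots,k$. The same holds for the first indices in Case 1. In Case 2, inequality~\eqref{eq:adm} directly forces the first indices to be $1,\ldots,k$. So $\mathcal A$ is suitable.
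\end{proof}

\topic{One Cluster of Breaks.}
If there is no such break, then the rule behaves like $a$-Approval. A single-peaked $a$-Approval vote is described by just one number, so it cannot encode the two ends of an edge. Instead, we cut the axis into pieces of about $a$ candidates and stack them to form a planar grid.

For positive integers $R,\kappa,t$, let $\mathcal P$ be the set of $R\times\kappa$ arrays $x$ of nonnegative integers in which each row sums to $t$ and the prefix sums $h_r(c)=x_{r,1}+\cdots+x_{r,c}$ satisfy $h_{r+1}(c)\le h_r(c)$. For an $R\times\kappa$ array $\mu$, define
\[
  \Omega(\mu)=\sum_{x\in\mathcal P}\ \prod_{r,c}\binom{\mu_{r,c}}{x_{r,c}} .
\]

\begin{lemma}\label{lem:grid}
Suppose that $\alpha$ has no break in $[a+L,m-a-L]$, that $a\ge\kappa L$, and that $m\ge(2R+8)a$. Given $t$ and nonnegative integers $\mu_{r,c}$ in unary, we can efficiently construct a single-peaked collection $V$ with $W_{(R+1)t+1}(V)=\Omega(\mu)$.
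\end{lemma}
\begin{proof}
Let $K=a+L-1$, and call the first $(R+3)K$ candidates the \emph{window}. Since $(R+3)K\le m-a-L$, the positions $K+1,\ldots,(R+3)K$ all have the same score. After shifting $\alpha$, this score is $0$ and the first $a$ positions score some $D>0$. Each of our votes begins with $K$ consecutive members of the window and, by our convention, ranks the whole window before the other candidates. Those other candidates never get positive scores.

Let $p=K$. There are $t+1$ \emph{supporters}. Of these, $t$ begin with $K,K-1,\ldots,1$ and one begins with $K,K+1,\ldots,2K-1$. For each cell $(r,c)$ we call the candidate $q_{r,c}=(r+1)K+(c-1)L$ a \emph{marker}, and we add $\mu_{r,c}$ votes that begin with $q_{r,c},q_{r,c}+1,\ldots,q_{r,c}+K-1$.

Since $(\kappa-1)L<a$ and $K-L<a$, a vote of cell $(r,c)$ gives $D$ points to the markers $q_{r,c'}$ with $c'\ge c$ and to the markers $q_{r+1,c'}$ with $c'<c$. It gives $0$ points to all the other markers. Any other member of the window that is at least $2K$ gets, in each vote, no more than the closest marker on its left. Each candidate below $2K$, other than $p$, has total score at most $tD$.

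Suppose that $p$ wins in a subcollection with $y$ supporters. Then $p$ has $yD$ points. Marker $q_{r,\kappa}$ gets $D$ points from every vote of row $r$, so each row contributes at most $y-1$ votes. A winning subcollection of size $(t+1)+Rt$ must therefore contain all the supporters and exactly $t$ votes from each row.

Consider any subcollection of this form, with $x_{r,c}$ votes from cell $(r,c)$. Marker $q_{1,c}$ has score $h_1(c)D\le tD$, and marker $q_{r+1,c}$ has score $(h_{r+1}(c)+t-h_r(c))D$. So $p$ wins exactly if $x\in\mathcal P$. Each $x$ arises from $\prod_{r,c}\binom{\mu_{r,c}}{x_{r,c}}$ subcollections.
\end{proof}

\begin{lemma}\label{lem:eo}
Let $G$ be an instance of \#EO with $k$ edges and $g$ vertices. Then $\EO(G)$ can be computed in polynomial time from values of $\Omega$ at unary arguments, with $R=3(g+1)$, $\kappa=k+2g$, and $t=4g$.
\end{lemma}
\begin{proof}
We first encode Eulerian orientations as arrays, and then isolate these arrays in $\Omega$.

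Order the vertices $v_1,\ldots,v_g$ and the edges so that $(*)$ holds. Let $\down(v)$ be the number of neighbors of $v$ that come after $v$. There is one column for each edge, in the given order. For each vertex $v$, we insert a \emph{vertex column} $v^-$ in the gap just before its first edge, and a vertex column $v^+$ in the gap just after its last edge. Columns inserted in the same gap are ordered arbitrarily. The \emph{span} of $v$ consists of the columns from $v^-$ to $v^+$, inclusive.

For $r=0,\ldots,g$, an edge is \emph{open at level $r$} if exactly one of its ends is among $v_1,\ldots,v_r$. Define
\begin{gather*}
  \capa_r(e)=[e\text{ is open at level }r],\qquad
  \capa_r(v_i^-)=4\,[r<i],\\
  \capa_r(v_i^+)=\bigl(4+\tfrac12\deg(v_i)-\down(v_i)\bigr)\,[r\ge i].
\end{gather*}
These are nonnegative integers. Call a sequence of integer rows $x_0,\ldots,x_g$, with prefix sums $h_0,\ldots,h_g$, \emph{good} if:
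\begin{enumerate}
\item[(i)] $0\le x_r\le\capa_r$, and $x_r$ equals $\capa_r$ in the vertex columns;
\item[(ii)] $h_{r-1}(c)=h_r(c)$ whenever $c<v_r^-$ or $c\ge v_r^+$, for $r=1,\ldots,g$.
\end{enumerate}

Condition (ii) says that $x_{r-1}$ and $x_r$ agree outside the span of $v_r$ and have equal sums over the span. By $(*)$, the edges that are open at both levels lie outside the span. So each edge carries the same bit at all the levels where it is open. We read bit $1$ as directing the edge toward its later end. Let $b_{\mathrm{up}}$ and $b_{\mathrm{down}}$ be the sums of the bits on the edges from $v_r$ to earlier and to later vertices, respectively. Equality of the sums over the span means that
\[
  4+b_{\mathrm{up}}=4+\tfrac12\deg(v_r)-\down(v_r)+b_{\mathrm{down}} .
\]
This says precisely that the indegree of $v_r$, which is $b_{\mathrm{up}}+\down(v_r)-b_{\mathrm{down}}$, equals $\frac12\deg(v_r)$. Hence good sequences correspond bijectively to Eulerian orientations.

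In a good sequence, $x_0$ sums to $4g=t$, and by (ii) so do the other rows. For $v_r^-\le c<v_r^+$ we have $h_{r-1}(c)-h_r(c)\ge4-\down(v_r)\ge0$. So repeating each row of a good sequence three times gives a member of $\mathcal P$.

Now write the rows of an arbitrary member of $\mathcal P$ as $x_0',x_0,x_0'',\ldots,x_g',x_g,x_g''$, and mark their prefix sums in the same way. We call the primed and doubly primed rows \emph{outer}. Define
\begin{align*}
  \Phi_1&=\sum_{r=0}^g\sum_c\bigl(h'_r(c)-h''_r(c)\bigr)
        +\sum_{r=1}^g\ \sum_{c<v_r^-\text{ or }c\ge v_r^+}\bigl(h''_{r-1}(c)-h'_r(c)\bigr),\\
  \Phi_2&=\sum_{r=0}^g\ \sum_{c\text{ a vertex column}}x'_r(c),\\
  \Psi&=\Phi_2-\bigl((g+1)t+1\bigr)\Phi_1 .
\end{align*}
On $\mathcal P$, every summand of $\Phi_1$ is nonnegative. Thus $\Phi_1=0$ exactly if $x_r'=x_r=x_r''$ for all $r$ and (ii) holds. If $\Phi_1>0$ then $\Psi<0$, because $\Phi_2\le(g+1)t$. Let $\Psi^*$ be the sum of $\capa_r(c)$ over all levels $r$ and vertex columns $c$. It follows that every member of $\mathcal P$ with $x_r\le\capa_r$ for all $r$ has $\Psi\le\Psi^*$, with equality exactly for the tripled good sequences.

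The function $\Psi$ is a linear form in the entries of the outer rows, with polynomially bounded integer coefficients. Choose a polynomially bounded integer $\Lambda$ so that adding it to each coefficient makes all of them positive. As each row sums to $t$, this adds the constant $2(g+1)t\Lambda$ to the form. In row $x_r$, set $\mu=\capa_r$. In each cell of an outer row, set $\mu=z^e$, where $e\ge1$ is the new coefficient of that cell.

Then $\Omega(\mu)$ is a polynomial in $z$ of polynomially bounded degree. An array contributes $0$ unless $x_r\le\capa_r$ for all $r$. Since $\binom{z^e}{x}$ has leading term $z^{ex}/x!$, each remaining array contributes a polynomial of degree $\Psi+2(g+1)t\Lambda$. The coefficient of $z^{\Psi^*+2(g+1)t\Lambda}$ in $\Omega(\mu)$ is therefore
\[
  \EO(G)\cdot\prod_{r=0}^g\ \prod_{c\text{ a vertex column}}\bigl(\capa_r(c)!\bigr)^{-2}.
\]

It remains to evaluate $\Omega$ at these large arguments. The product of the factorials of the entries in a row divides $t!$, so $(t!)^R\,\Omega$ is a polynomial in $\mu$ with integer coefficients. Also, $0\le\Omega(\mu)\le(1+\sum\mu_{r,c})^{tR}$. By Lemma~\ref{lem:crt}, we can evaluate $\Omega$ for polynomially many values of $z$, and then interpolate.
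\end{proof}

\topic{Combining the Two Cases.}
We can now complete the single-peaked classification.

\begin{proof}[Proof of Proposition~\ref{prop:wide}]
Take $R$ and $\kappa$ as in Lemma~\ref{lem:eo}. Since $g\le k$, both are $O(k)$, and $L=O(k^4\log2M)$. Choose $c_0$ so that the assumed bound implies $w(\alpha)\ge\max(\kappa L,\,2R+9)$.

If some break $b$ has $\min(b-a,m-a-b)\ge L$, then Lemmas~\ref{lem:two} and~\ref{lem:diff} let us compute $k\times k$ permanents, and hence $\EO(G)$. Otherwise there is no break in $[a+L,m-a-L]$, and $w(\alpha)=\min(a,\lceil m/a\rceil)$. Then $a\ge\kappa L$ and $m\ge(2R+8)a$, so Lemmas~\ref{lem:grid} and~\ref{lem:eo} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}(b) and (c)]
In both parts, $\log_2M(\alpha^m)=O(\log m)$. For (b), the vector $\alpha^m$ meets the hypothesis of Proposition~\ref{prop:wide} when $m$ is a sufficiently large polynomial in $k$. Lemma~\ref{lem:equiv} completes the reduction.

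For (c), fix $\delta\in(0,1)$ and let $m=\lceil2^{k^\delta}\rceil$. Then $w(m)=k^{\omega(1)}$, so the hypothesis holds for all large $k$. A quasipolynomial algorithm for a voter problem would solve \#EO in time $2^{k^{O(\delta)}}$, with the constant in the exponent independent of $\delta$. Since \#EO is $\sharpp$-hard and $\delta$ is arbitrary, the stated collapse follows.
\end{proof}

The assumption on the spread was used only for two distant breaks. Some such assumption is necessary there.

\begin{proposition}\label{prop:spread}
There is a scoring rule of width $\Theta(m)$ whose single-peaked voter problems are solvable in quasipolynomial time.
\end{proposition}
\begin{proof}
For $m\ge8$, use two breaks, $1$ and $b=\lceil3m/4\rceil$, with $d_1=1$ and $d_b=2^m$. The width is $\lfloor m/4\rfloor-1$. If $n\ge2^m$, then Theorem~\ref{thm:sp}(a) already gives quasipolynomial time, so let $n<2^m$.

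For a subcollection $S$, the interval $J(S)=\bigcap_{v\in S}I_b(v)$ is nonempty, and each of its members outscores every candidate outside it. So $p$ wins exactly if $p\in J(S)$ and $p$ has more first places than each other member of $J(S)$.

Fix intervals $J'\supseteq J\ni p$, and consider the subcollections with $J(S)\supseteq J'$ in which $p$ has more first places than each other member of $J$. The condition $J(S)\supseteq J'$ only forbids certain voters. So we can compute the weighted sum over these subcollections by Lemma~\ref{lem:dp}, as for Plurality. Inclusion and exclusion over the extensions of $J$ by one candidate at either end isolates the subcollections with $J(S)=J$. Summing over $J$ gives $Q$ in polynomial time.
\end{proof}

\subsection{Approval Voting}

We can now fill in the four entries left open in~\cite{wmmf}.

\begin{corollary}\label{cor:approval}
In the single-peaked case, Approval-\#CCAV, Approval-\#CCDV, Approval-\#DCAV, and Approval-\#DCDV are $\sharpp$-complete, and Approval-\textsc{WinProb} is $\sharpp$-hard. This holds even if all voters approve the same number of candidates.
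\end{corollary}
\begin{proof}
The rule $\lceil\sqrt m\rceil$-Approval has spread $1$ and width at least $\sqrt m-1$ for large $m$, so Theorem~\ref{thm:sp}(b) applies to it. Replace each vote $v$ with the ballot that approves the interval $I_{\lceil\sqrt m\rceil}(v)$. This changes no score in any subcollection.
\end{proof}

\section{Related Work}\label{sec:related}

Bartholdi, Tovey, and Trick~\cite{btt} introduced election control as a computational problem. Its counting variants are due to Wojtas et al.~\cite{wmmf}, and Walsh and Xia~\cite{wx} study the closely related lot-based elections. Wojtas et al.\ prove the hardness of $k$-Approval by encoding perfect matchings. Our proof of Theorem~\ref{thm:unrestricted} builds on this encoding. The home positions make it independent of the scoring vector, and Lemma~\ref{lem:diff} removes the need for voters who cannot be deleted. Theorem~\ref{thm:sp}(a) extends their single-peaked algorithm for voter control under $k$-Approval.

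The closest later work that we know of is that of Imber and Kimelfeld~\cite{ik}. They show that \textsc{WinProb} is easy for Plurality and Veto. They show that it is hard for $k$-Approval and $k$-Veto with $k\ge2$, for Borda, and for the rules $(2,\ldots,2,1,\ldots,1,0,\ldots,0)$ with fixed numbers of twos and zeros, other than $(2,1,\ldots,1,0)$. Theorem~\ref{thm:unrestricted} covers these rules and settles the exact computation for all the remaining pure ones. They also give an approximation scheme for the probability of losing, a question that we do not address.

For the decision variants, dichotomies for pure scoring rules were proved by Hemaspaandra, Hemaspaandra, and Schnoor~\cite{hhs} and by Hemaspaandra and Schnoor~\cite{hs}. The boundary lies elsewhere there. For example, CCAV is easy for $(2,1,\ldots,1,0)$ and for every rule $(\beta,\beta',0,\ldots,0)$. In the single-peaked case, Faliszewski et al.~\cite{shield} gave polynomial-time algorithms for CCAV and CCDV under Approval, and Yang~\cite{yang} proved both problems NP-hard under Borda. We are not aware of an earlier classification of scoring rules for counting control in either domain.

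Setting scores by cyclic shifts and swaps is a familiar technique; see, for example, Baumeister, Roos, and Rothe~\cite{brr}. The prefix sums in Lemma~\ref{lem:eo} are a form of the classical height-function description of planar Eulerian orientations.

\section{Conclusions and Future Work}\label{sec:conclusions}

For unrestricted preferences, the complexity of exact winner prediction under uncertain turnout is now settled for all pure scoring rules. For single-peaked preferences and polynomially bounded spread, the width determines the complexity up to a polynomial in the exponent. Single-peakedness helps for rules such as $k$-Veto and $\lceil m/10\rceil$-Approval, but not for Approval or Borda.

Several questions remain open. We do not know which rules of unbounded but polylogarithmic width admit polynomial-time algorithms. For superpolynomial spread, Proposition~\ref{prop:spread} shows that a finer parameter is needed. Our reductions rely on interpolation, so they say nothing about approximating the winning probability under single-peaked Approval. Finally, we have considered only voter control, and it would be interesting to classify scoring rules for counting candidate control as well.

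\end{document}
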